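\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Random petal knots]{Random petal knots: A limit law for the signature and the growth of the slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the limiting distribution of the signature of a random knot in the Petaluma model.
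We show that the signature, divided by the number $n$ of petals, converges to an explicit non-Gaussian law.
Furthermore, we show that the smooth and topological slice genera are linear in $n$ up to a factor of $\log^2 n$.
In particular, a random petal knot is not slice with probability tending to one.
Along the way, we prove that the slice genus of any knot of arc index $\alpha$ exceeds $|\tau|$ by at most $O(\alpha\log^2\alpha)$, and we bound the expected Seifert genus of a random petal knot by $O(n^{3/2})$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper is about the four-dimensional topology of random knots.
We work in the Petaluma model of Even-Zohar, Hass, Linial and Nowik~\cite{EHLN16}, in which $n$ straight strands pass through a single multiple crossing at random heights.
Every knot occurs in this model~\cite{Ada15}, and the probability of any given knot tends to zero~\cite{EHLN18}.
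Most of what is known about it concerns invariants of finite type.
The linking number and the framing have explicit limit laws~\cite{EHLN16,EZ17a}, and the moments of the Casson invariant are studied in~\cite{EHLN16}.
We refer to~\cite{EZ17b} for a survey.
These invariants are sums over bounded configurations of crossings, so their moments can be found by counting.
The signature and the slice genus have no such description.
As far as we know, their order of growth has remained open, as has the existence of a limit law for the signature.
We prove such a limit law and determine the growth of the slice genus up to a logarithmic factor.

\subsection{Main results}
Let $n$ be odd and let $h_1,\dots,h_n$ be independent and uniformly distributed in $[0,1]$.
Take $n$ equally spaced diameters of the unit disk, lift the $j$-th one to height $h_j$, and join neighboring endpoints in pairs by $n$ petals.
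The result is the \emph{random petal knot} $K_n$.
It has a diagram with $O(n^2)$ crossings, which gives a quadratic bound on its signature $\sigma(K_n)$ and on all its genera.
With the conventions of Section~\ref{sec:petal}, the writhe of this diagram is
\begin{equation}\label{eq:writhe}
w_n=\sum_{i<j}(-1)^{i+j}\sgn(h_i-h_j).
\end{equation}
Our main result is that the signature is governed by this elementary statistic.

\begin{theorem}\label{thm:signature}
There is a constant $C$ such that, for all odd $n\ge3$,
\begin{equation}\label{eq:main}
\E\Big[\big(\sigma(K_n)+\tfrac12w_n\big)^2\Big]\le C\,n^{9/5}\log^6n .
\end{equation}
As $n\to\infty$, we have $\E[\sigma(K_n)^2]\sim n^2/24$ and
\[
\frac{\sigma(K_n)}{n}\xrightarrow{\ d\ }\mathcal S\coloneqq\frac1{\pi^2}\sum_{\substack{a\ge1\\ a\text{ odd}}}\ \sum_{b\ge1}\frac{\Lambda_{a,b}}{ab},
\]
where the $\Lambda_{a,b}$ are independent with density $\frac12e^{-|x|}$.
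\end{theorem}

Up to scale, $\mathcal S$ is the limit law that Even-Zohar~\cite{EZ17a} found for $w_n/n$.
The new content of the theorem is the estimate~\eqref{eq:main}.

It is instructive to compare this with knots of bounded bridge number.
On a fixed braid group the signature is a quasimorphism~\cite{GG05}, so along a random walk it satisfies the central limit theorem of Bj\"orklund and Hartnick~\cite{BH11}.
For two-bridge knots, the average signature and slice genus are studied in~\cite{BKLMR,CLMR}.
In our setting the number of strands is $2n$, so the defect of the quasimorphism is as large as the quantity we want to measure.
The relation $\sigma\approx-\frac12w$ also has precedents.
Gambaudo and Ghys relate the asymptotic signature of a vector field to its helicity~\cite{GG01}, and Davies, Juh\'asz, Lackenby and Tomasev relate the signature of a hyperbolic knot to its natural slope~\cite{DJLT}.
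The difficulty here is that we need an error of size $o(n)$ in a diagram with about $n^2$ crossings.

Write $g_4^{\mathrm{top}}$, $g_4$ and $g_3$ for the topological slice genus, the smooth slice genus and the Seifert genus.

\begin{theorem}\label{thm:genus}
There are constants $c,C>0$ such that, for all large odd $n$,
\[
cn\le\E[g_4^{\mathrm{top}}(K_n)]\le\E[g_4(K_n)]\le Cn\log^2n
\qquad\text{and}\qquad
\E[g_3(K_n)]\le Cn^{3/2}.
\]
Furthermore, for every positive sequence $\eps_n\to0$, with probability tending to one we have
\[
\eps_nn\le g_4^{\mathrm{top}}(K_n)\le g_4(K_n)\le Cn\log^2n .
\]
\end{theorem}

The upper bound on $g_4$ comes from a deterministic statement.
Recall that the Ozsv\'ath--Szab\'o invariant satisfies $|\tau|\le g_4$, see~\cite{OS03}, and that both sides can be quadratic in the arc index.

\begin{theorem}\label{thm:arc}
There is a constant $C$ such that every knot $K$ of arc index $\alpha$ is joined to a torus knot by a smooth cobordism of genus at most $C\alpha\log^2\alpha$.
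In particular, $g_4(K)\le|\tau(K)|+2C\alpha\log^2\alpha$.
\end{theorem}

The proof of Theorem~\ref{thm:signature} rests on a parity phenomenon.
By a theorem of Murasugi, $\sigma+\frac12w$ does not depend on orientations.
In Section~\ref{sec:framed} we deduce that two neighboring strands can be moved \emph{together} to any height at a small cost.
In Section~\ref{sec:limit} we divide the heights into strips and show that $\sigma+\frac12w$ is nearly determined by the parities of the numbers of strands in them.
The same holds for a shifted family of strips.
The two collections of parities are almost independent, so $\sigma+\frac12w$ is nearly constant.
Theorems~\ref{thm:genus} and~\ref{thm:arc} are proven in Section~\ref{sec:genus}.

\section{Preliminaries}
We collect some standard material and fix conventions.
The letter $C$ and all implied constants are absolute, and $C$ may change from line to line.
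Logarithms are natural.
The positive Hopf link has signature $-1$.

\subsection{Petal knots and permutation braids}\label{sec:petal}
A \emph{permutation braid} is a positive braid in which any two strands cross at most once.
Up to Reidemeister III moves, it is determined by its permutation.
Transposing two adjacent positions at the top or at the bottom adds or removes one crossing there.
We allow the strands to be oriented arbitrarily.
A crossing is then positive if its two strands point the same way, and negative otherwise.
The \emph{plat closure} of a braid on an even number of strands joins the positions $2k-1$ and $2k$ for each $k$, at both ends.

Number the $2n$ endpoints of the diameters of $K_n$ consecutively around the circle, so that the petals join $2k-1$ to $2k$.
The $j$-th diameter has endpoints $j$ and $j+n$, and we put $h_{j+n}=h_j$.
Each half-diameter lies in its own half-plane bounded by the vertical axis.
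Push its outer endpoint down to height $0$, compress all the half-planes into a narrow sector, and slide the outer endpoints onto a straight line.
The knot now consists of $2n$ segments between two skew lines, together with short arcs in the first line.
After an affine change of coordinates, the $j$-th segment runs from $(x_j,0,0)$ to $(0,h_j,1)$, where $x_1<\dots<x_{2n}$.
Under the projection $(x,y,z)\mapsto(x+y,z)$, two segments cross at most once, and their depths are ordered by their indices.

Hence $K_n$ is the plat closure $D_n$ of the permutation braid that sorts the strands $1,\dots,2n$ by their heights.
We break ties by putting $j$ before $j+n$, and we number around the circle in the direction that makes the braid positive.
We call the pair of strands $j,j+n$ the $j$-th \emph{row}.
Strands of equal parity point the same way.
Adding up the crossings between the rows $i<j$ gives $(-1)^{i+j}\sgn(h_i-h_j)$, so the writhe of $D_n$ is~\eqref{eq:writhe}.

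The same argument applies to an arc presentation with $\alpha$ pages, once each arc is replaced by two segments that meet on the unit circle.
Thus a knot of arc index $\alpha$ is the plat closure of a permutation braid on $2\alpha$ strands.

Suppose that the strands of a permutation braid are divided at the bottom into a left group $A$ and a right group $B$, with no crossings inside either group.
Then we call it a \emph{riffle}.
If every strand of $A$ crosses every strand of $B$, we call it a \emph{block crossing}.
The next lemma is a form of merge sort.

\begin{lemma}\label{lem:merge}
Let $M\ge2$ be a power of two.
\begin{enumerate}
\item A permutation braid on at most $M$ strands is a product of two permutation braids, each on at most $M/2$ consecutive strands, and a riffle.
\item A riffle on at most $M$ strands is a product of a block crossing and two riffles, each riffle being on at most $M/2$ consecutive strands.
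\end{enumerate}
\end{lemma}
\begin{proof}
For (1), sort the left and right halves of the strands separately and then merge them.
For (2), write $A=A_1A_2$ and $B=B_1B_2$, where $A_1$ and $B_1$ consist of the strands that end in the left half.
Cross $A_2$ with $B_1$, and then merge $A_i$ with $B_i$ for $i=1,2$.
\end{proof}

We will use this twice, each time to obtain recursions of the form
\begin{equation}\label{eq:recursion}
R(M)\le2R(M/2)+CM,\qquad P(M)\le2P(M/2)+R(M)+CM .
\end{equation}
They imply $R(M)=O(M\log M)$ and $P(M)=O(M\log^2M)$.

\subsection{Saddle moves and the signature}\label{sec:saddles}
A \emph{planar saddle} on a link diagram is surgery along an embedded arc that meets the diagram only at its endpoints.
Two crossingless tangles without closed components, in a disk with the same $2b$ endpoints, are related by at most $b$ planar saddles.
Indeed, the second tangle has an arc joining two adjacent endpoints.
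At most one saddle creates this arc in the first tangle, and we continue by induction.
If both tangles are oriented and agree at the boundary, then these saddles are oriented.

We need the following classical facts.

\begin{theorem}[Murasugi~\cite{Mur65,Mur70}]\label{thm:murasugi}
An oriented saddle changes the signature of a link by at most $1$.
For a link $\mathcal L$ with components $\mathcal L_i$, the number $\sigma(\mathcal L)+\sum_{i<j}\operatorname{lk}(\mathcal L_i,\mathcal L_j)$ is independent of the orientation.
\end{theorem}

For a knot we also have $|\sigma|\le2g_4^{\mathrm{top}}$, see for example~\cite{Pow17}.

\subsection{Variance inequalities}\label{sec:variance}
Let $f$ be a function of independent variables, and suppose that changing the $i$-th variable changes $f$ by at most $d_i$.
The Efron--Stein inequality~\cite{ES81} gives
\begin{equation}\label{eq:ES}
\Var f\le\sum_id_i^2 .
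\end{equation}
If $A_1,\dots,A_k$ are independent events, each of probability at least $\eps$, then every $f\in L^2$ satisfies
\begin{equation}\label{eq:Bessel}
\sum_i\big(\E[f\mid A_i]-\E f\big)^2\le\frac{\Var f}{\eps}.
\end{equation}
This is Bessel's inequality for the orthogonal functions $\one_{A_i}-\Prob[A_i]$.

Finally, we need a Poincar\'e inequality for moving particles in pairs.
It is an instance of the spectral gap for zero-range processes with increasing rates, compare~\cite{BCDP}.
We include the standard coupling proof.

\begin{lemma}\label{lem:poincare}
Let $N=(N_{IJ})$ be a finite array whose columns $(N_{IJ})_I$ are independent multinomial vectors with cell probabilities $\ell_I>0$.
Let $B$ be the reduction of $N$ modulo $2$, let $e_{IJ}$ be the unit arrays, and put $\rho_I=\ell_I^2/\sum_{I'}\ell_{I'}^2$.
Then every function $G$ satisfies
\[
\E\big[\Var(G(N)\mid B)\big]\le\frac14\,\E\sum_{J,I,I'}N_{IJ}(N_{IJ}-1)\,\rho_{I'}\big(G(N-2e_{IJ}+2e_{I'J})-G(N)\big)^2 .
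\]
\end{lemma}
\begin{proof}
Fix $B$, and consider the Markov chain that jumps from $N$ to $N-2e_{IJ}+2e_{I'J}$ at rate $N_{IJ}(N_{IJ}-1)\rho_{I'}$.
It is irreducible, and it is reversible for the weights $\prod\ell_I^{N_{IJ}}/N_{IJ}!$.
It suffices to show that its generator $\mathcal G$ has spectral gap at least $2$.

Let $\varphi$ be non-constant with $\mathcal G\varphi=-\gamma\varphi$.
Call two states adjacent if they differ by a jump.
Choose adjacent states $N=N^0+2e_{IJ}$ and $N'=N^0+2e_{I'J}$ that maximize $\mu=\varphi(N)-\varphi(N')>0$.
Let both states make the same jumps at the rates given by $N^0$.
These jumps keep them adjacent.
In addition, $N$ jumps to $N^0+2e_{I''J}$ at rate $(4N^0_{IJ}+2)\rho_{I''}$, and $N'$ jumps to that state at rate $(4N^0_{I'J}+2)\rho_{I''}$.
Let them make this jump together at rate $2\rho_{I''}$, and separately at the remaining rates.
The joint jumps have total rate $2$ and make the states equal.
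The separate jumps leave them adjacent or equal.
By maximality of $\mu$, we get $-\gamma\mu=\mathcal G\varphi(N)-\mathcal G\varphi(N')\le-2\mu$.
\end{proof}

\section{The framed signature of a permutation braid}\label{sec:framed}
This section contains the topological input for Theorem~\ref{thm:signature}.
All statements in it are deterministic.

\subsection{Local moves}
\begin{definition}
Let $D$ be an unoriented link diagram.
Its \emph{framed signature} is
\[
X(D)=\sigma(D)+\tfrac12w(D),
\]
where the signature and the writhe are computed for any one orientation.
\end{definition}

The writhe is the sum of the writhes of the components plus twice the total linking number.
So $X$ is well defined by Theorem~\ref{thm:murasugi}.
It is invariant under Reidemeister II and III moves, and under deleting a crossingless circle.

\begin{lemma}\label{lem:local}
A planar saddle, or either smoothing of a crossing, changes $X$ by at most $5$.
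\end{lemma}
\begin{proof}
By Theorem~\ref{thm:murasugi}, an oriented planar saddle changes $X$ by at most $1$, and an oriented smoothing changes it by at most $\frac32$.
Suppose that a planar saddle from $D_0$ to $D_1$ is compatible with no orientation.
Then its two arcs lie on the same component of $D_0$ and are parallel.
Insert a crossing between them, to get a diagram $D_\times$ whose oriented smoothing is $D_0$.
The two strands of this crossing belong to different components of $D_\times$.
After reversing one of these components, the oriented smoothing is $D_1$.
Hence $|X(D_0)-X(D_1)|\le3$.
Finally, the two smoothings of any crossing differ by a planar saddle.
\end{proof}

Suppose that two strands of a braid run parallel to each other.
A planar saddle at each end turns them into a cap, a cup, and a circle bounding a thin band.
The circle can be pulled off by Reidemeister II moves and deleted.
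We call this \emph{cutting a pair}.
By Lemma~\ref{lem:local} it changes $X$ by at most $10$, no matter how many other strands the pair crosses.

\subsection{Rearranging consecutive strands}
\begin{proposition}\label{prop:rearrange}
Suppose that two permutations differ by a rearrangement of $m$ consecutive positions, either at the top or at the bottom.
Then the framed signatures of the plat closures of their permutation braids differ by at most $Cm\log^2(2m)$.
\end{proposition}
\begin{proof}
Each of the two braids is a product of a common braid and a permutation braid on those $m$ positions.
It therefore suffices to bound the effect of replacing a permutation braid by the trivial braid, inside an arbitrary diagram.
Let $P(M)$ be the supremum of the resulting change in $X$ over permutation braids on at most $M$ strands, and define $R(M)$ in the same way for riffles.

In a block crossing on at most $M$ strands, cut pairs until at most one strand is left in each group, and smooth the remaining crossing if there is one.
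The result is crossingless, so at most $M$ further saddles make it the trivial braid.
In total $X$ changes by $O(M)$.
Lemma~\ref{lem:merge} now gives~\eqref{eq:recursion}, and the claim follows.
\end{proof}

\subsection{Deleting two rows}
For distinct rows $p,q\in\{1,\dots,n\}$, delete their four strands from the permutation that defines $D_n$.
Let $X_{pq}$ be the framed signature of the plat closure of the remaining permutation braid.
Note that $X_{pq}$ does not depend on $h_p$ or $h_q$.

\begin{proposition}\label{prop:delete}
If exactly $b$ rows have heights strictly between $h_p$ and $h_q$, then
\[
|X(D_n)-X_{pq}|\le C\big(|p-q|+b\big).
\]
\end{proposition}
\begin{proof}
We can arrange that the strands $p,q$ are adjacent at both ends and do not cross each other, and likewise for $p+n,q+n$, without changing the order of the other strands.
This takes $O(|p-q|)$ adjacent transpositions at the bottom and $O(b+1)$ at the top.
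Each of them adds or smooths one crossing, so Lemma~\ref{lem:local} applies.
The two pairs can now be drawn parallel, and we cut them one after the other.

Cutting a pair leaves a small arc at each end of the braid, joining two positions $j,j+1$.
If $j$ is odd, this arc forms a crossingless circle with an arc of the plat closure.
If $j$ is even, it combines with two arcs of the plat closure to join $j-1$ to $j+2$.
In both cases we are left with the plat closure of the remaining strands.
\end{proof}

\section{A limit law for the signature}\label{sec:limit}
Throughout this section, $n$ is large and $X=X(D_n)=\sigma(K_n)+\frac12w_n$.
We set
\[
L=\lceil\log^2n\rceil,\qquad\kappa=\lceil n^{2/5}\rceil,\qquad\Delta=\kappa L .
\]
Partition the rows $\{1,\dots,n\}$ into intervals $J$ with $\Delta\le|J|\le2\Delta$, which we call \emph{windows}.

\subsection{Conditioning on parities}
Partition $[0,1]$ into intervals $I$ with lengths $\ell_I\in[\frac1{2\kappa},\frac1\kappa]$, which we call \emph{strips}.
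Let $c_j$ be the strip that contains $h_j$, and write $c=(c_1,\dots,c_n)$.
Put
\[
N_{IJ}=\#\{j\in J\mid c_j=I\},\qquad N_I=\sum_JN_{IJ},\qquad N^*=\max_{I,J}N_{IJ}.
\]
As in Lemma~\ref{lem:poincare}, let $B$ be the reduction of $N=(N_{IJ})$ modulo $2$.

\begin{proposition}\label{prop:parity}
For every such partition into strips, $\E[(X-\E[X\mid B])^2]\le Cn^{9/5}L^3$.
\end{proposition}
\begin{proof}
Put $F(c)=\E[X\mid c]$ and $G(N)=\E[X\mid N]$.
By orthogonality, the quantity to be bounded is
\begin{equation}\label{eq:three}
\E[\Var(X\mid c)]+\E[\Var(F\mid N)]+\E[\Var(G\mid B)].
\end{equation}

\emph{Step 1: the first two terms.}
Given $c$, the heights in different strips are independent.
Changing the heights inside the strip $I$ rearranges $2N_I$ consecutive positions at the top.
By Proposition~\ref{prop:rearrange} and~\eqref{eq:ES},
\[
\E[\Var(X\mid c)]\le CL^2\sum_I\E[N_I^2]\le CL^2n^2/\kappa\le Cn^{8/5}L^2 .
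\]
Given $N$, the restrictions of $c$ to different windows are independent, and each is determined up to a permutation of its window.
Permuting the heights of the rows in $J$ rearranges the positions $J$ and $J+n$ at the bottom.
This changes $X$, and hence $F$, by at most $CL\Delta$.
Therefore
\[
\E[\Var(F\mid N)]\le C\frac n\Delta L^2\Delta^2\le Cn^{7/5}L^3 .
\]

\emph{Step 2: reduction to pairs of rows.}
Call $\{p,q\}$ a \emph{close pair} if $p\neq q$ lie in the same window and $c_p=c_q$.
For such a pair, put
\[
a_{pq}(c)=\E[X-X_{pq}\mid c].
\]
Let $c'$ be obtained from $c$ by moving both $p$ and $q$ to the strip $I'$.
Since $X_{pq}$ does not depend on $h_p$ or $h_q$,
\begin{equation}\label{eq:move}
F(c)-F(c')=a_{pq}(c)-a_{pq}(c').
\end{equation}
Suppose that $c$ is uniform among the assignments with counts $N$, and that $(p,q)$ is a uniform ordered pair of distinct rows of $J$ in the strip $I$.
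The law of $c'$ is invariant under permutations of each window.
So $c'$ is uniform among the assignments with counts $N-2e_{IJ}+2e_{I'J}$.
Lemma~\ref{lem:poincare} and Jensen's inequality therefore give
\[
\E[\Var(G\mid B)]\le\frac12\,\E\sum_{\{p,q\}\text{ close}}\ \sum_{I'}\rho_{I'}\big(F(c)-F(c')\big)^2 .
\]
For fixed $p,q$, and conditionally on $c_p=c_q$, their common strip has law $\rho$ and is independent of the other coordinates of $c$.
Hence $c'$ has the same conditional law as $c$ when $I'$ is drawn from $\rho$.
By~\eqref{eq:move},
\begin{equation}\label{eq:pairs}
\E[\Var(G\mid B)]\le2\,\E\sum_{\{p,q\}\text{ close}}a_{pq}(c)^2 .
\end{equation}

\emph{Step 3: most pairs are cheap to delete.}
Fix $c$ and a strip $I$ with $m=N_I\ge2$ rows.
In this step all expectations are conditional on $c$.
Let $f$ be the expectation of $X$ given the heights of these $m$ rows, which are independent and uniform in $I$.
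By Proposition~\ref{prop:rearrange}, $\Var f\le CL^2m^2$.

Put $\eps=m^{-1/3}$.
For a close pair in $I$, let $A_{pq}$ be the event $|h_p-h_q|\le\eps\ell_I$.
It has probability at least $\eps$.
Given $A_{pq}$, the expected number of rows with heights between $h_p$ and $h_q$ is at most $\eps m$.
Moreover, $X_{pq}$ is independent of $A_{pq}$.
So Proposition~\ref{prop:delete} gives $|\E[f\mid A_{pq}]-\E X_{pq}|\le C(\Delta+\eps m)$, and thus
\[
|a_{pq}|\le\big|\E f-\E[f\mid A_{pq}]\big|+C(\Delta+\eps m).
\]
For a family $\mathcal M$ of disjoint close pairs in $I$, the events $A_{pq}$ are independent.
By~\eqref{eq:Bessel},
\[
\sum_{\{p,q\}\in\mathcal M}a_{pq}^2\le C\Big(\frac{L^2m^2}{\eps}+m\Delta^2+\eps^2m^3\Big)\le C\big(L^2m^{7/3}+m\Delta^2\big).
\]
The close pairs in $I$ are the edges of a disjoint union of complete graphs, each on at most $N^*$ vertices.
They can therefore be divided into $N^*$ such families.

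\emph{Step 4: conclusion.}
Combining Step 3 with~\eqref{eq:pairs}, we obtain
\[
\E[\Var(G\mid B)]\le C\,\E\Big[N^*\Big(L^2\sum_IN_I^{7/3}+n\Delta^2\Big)\Big].
\]
Each $N_{IJ}$ is binomial with mean at most $2L$, and there are at most $n$ of them.
By Chernoff's bound, $\Prob[N^*>12L]\le n2^{-12L}$.
This is smaller than any power of $1/n$, so the event contributes $O(1)$.
Each $N_I$ is binomial with mean at most $n/\kappa$, so
\[
\sum_I\E[N_I^{7/3}]\le C\kappa(n/\kappa)^{7/3}\le Cn^{9/5}.
\]
Finally, $n\Delta^2\le Cn^{9/5}L^2$.
Thus the last term of~\eqref{eq:three} is at most $Cn^{9/5}L^3$.
\end{proof}

\subsection{Concentration of the framed signature}
We now apply Proposition~\ref{prop:parity} to two interlaced partitions.
Consider the points $k/(2\kappa)$ with $0<k<2\kappa$.
Cut $[0,1]$ at those with $k$ even to get the first partition, and at those with $k$ odd to get the second.
Let $B_1$ and $B_2$ be the corresponding arrays of parities.

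\begin{lemma}\label{lem:independent}
For large $n$, the law of $(B_1,B_2)$ is within $n^{-10}$ of a product measure in total variation.
\end{lemma}
\begin{proof}
For a window $J$ and a cut point $t$, let $b_{J,t}$ be the parity of $\#\{j\in J\mid h_j<t\}$.
Then $B_1$ and $B_2$ are functions of disjoint sets of these bits.
It suffices to show that the bits are jointly almost uniform.

Let $A$ be a non-empty set of cut points, and put $\chi_A(h)=(-1)^{\#\{t\in A\mid h<t\}}$.
This function equals $-1$ on some number $k$ of the $2\kappa$ intervals cut out by all the points, where $1\le k\le2\kappa-1$.
These intervals determine $A$.
We have
\[
\E\big[(-1)^{\sum_{t\in A}b_{J,t}}\big]=\Big(\int_0^1\chi_A\Big)^{|J|}=\Big(1-\frac k\kappa\Big)^{|J|}.
\]
By Fourier inversion, the distance of $(b_{J,t})_t$ from the uniform law is at most
\[
\sum_{k=1}^{2\kappa-1}\binom{2\kappa}{k}\Big|1-\frac k\kappa\Big|^{\kappa L}\le2\sum_{k=1}^{\kappa}\big(2\kappa e^{-L}\big)^k\le8\kappa e^{-L}.
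\]
The windows are independent, there are at most $n$ of them, and $L\ge\log^2n$.
\end{proof}

\begin{corollary}\label{cor:concentration}
We have $\E[X^2]\le Cn^{9/5}\log^6n$.
\end{corollary}
\begin{proof}
Put $Y_i=\E[X\mid B_i]$ and $V=n^{9/5}L^3$.
By Proposition~\ref{prop:parity}, $\E[(Y_1-Y_2)^2]\le CV$.
Since $D_n$ has $O(n^2)$ crossings, $|Y_i|\le Cn^2$.
Under a product measure for $(B_1,B_2)$, the variance of $Y_1$ is at most the mean of $(Y_1-Y_2)^2$.
Lemma~\ref{lem:independent} therefore gives $\Var Y_1\le CV+Cn^{-6}$.
Applying Proposition~\ref{prop:parity} once more, we get $\Var X\le CV$.

Replacing each $h_j$ by $1-h_j$ preserves the law of the heights, mirrors $K_n$, and changes the sign of~\eqref{eq:writhe}.
Hence $\E X=0$.
\end{proof}

\subsection{The law of the writhe}
The following result is due to Even-Zohar~\cite{EZ17a}.
We give a short proof in order to fix the normalization.

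\begin{proposition}[Even-Zohar]\label{prop:writhe}
We have $\E[w_n^2]=n(n-1)/6$ and $w_n/n\xrightarrow{d}2\mathcal S$.
\end{proposition}
\begin{proof}
The angles $\theta_j=\pi j(n+1)/n$ run through all multiples of $2\pi/n$ modulo $2\pi$.
The antisymmetric matrix $s_{ij}=\sgn\sin(\theta_j-\theta_i)$ therefore has vanishing row sums, and $s_{ij}=(-1)^{i+j}$ for $i<j$.
Hence
\[
w_n=\sum_{i<j}s_{ij}\,\psi(h_i-h_j),\qquad\text{where }\psi(u)=\sgn u-2u .
\]
Given either of the two heights, $\psi(h_i-h_j)$ is uniform in $[-1,1]$.
So the summands are orthogonal with variance $\frac13$, which proves the first claim.

Now insert the Fourier series
\[
\sgn\sin\theta=\sum_{a\ge1\text{ odd}}\frac4{\pi a}\sin a\theta,\qquad\psi(u)=\sum_{b\ge1}\frac2{\pi b}\sin2\pi bu,
\]
and truncate both at some level $R$.
By the same orthogonality, the upper limit as $n\to\infty$ of the resulting $L^2$-error in $w_n/n$ tends to $0$ as $R\to\infty$.
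The truncation of $w_n/n$ equals
\[
\sum_{\substack{1\le a,b\le R\\ a\text{ odd}}}\frac{2}{\pi^2ab}\big(|Z_{a,b}|^2-|Z_{a,-b}|^2\big),
\qquad Z_{a,b}=\frac1{\sqrt n}\sum_{j=1}^ne^{\mathrm i(a\theta_j+2\pi bh_j)} .
\]
For large $n$, the variables $Z_{a,\pm b}$ and their conjugates are centered and orthonormal.
By the central limit theorem, the $Z_{a,\pm b}$ converge jointly to independent standard complex Gaussians.
The squared modulus of such a Gaussian is a standard exponential variable, and the difference of two independent ones has density $\frac12e^{-|x|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
The estimate~\eqref{eq:main} is Corollary~\ref{cor:concentration}, with $C$ enlarged to cover small $n$.
It implies that $\sigma(K_n)/n+w_n/(2n)\to0$ in $L^2$.
Since $\mathcal S$ is symmetric, the remaining claims follow from Proposition~\ref{prop:writhe}.
\end{proof}

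\section{The genera of random petal knots}\label{sec:genus}
The signature gives the lower bounds in Theorem~\ref{thm:genus}.
For the upper bounds we need orientable surfaces, so from now on all links and all saddles are oriented.

\subsection{Cobordisms to torus knots}
For links $\mathcal L,\mathcal L'$, let $d(\mathcal L,\mathcal L')$ be the least number of saddles, births and deaths that transform one into the other, up to isotopy.
Two knots at distance $d$ are joined by a smooth cobordism of genus at most $d$.
We write $\mathcal L\sim_M\mathcal L'$ if $d(\mathcal L,\mathcal L')\le CM$, and $\sqcup$ for split union.

For integers $p,q$, let $T(p,q)$ be the torus link of type $(|p|,|q|)$, mirrored if $pq<0$ and empty if $pq=0$.
Let $\beta$ be an oriented braid on at most $M$ strands, viewed as a tangle in a disk in $S^2$.
We write $\widehat\beta$ for its closure by any crossingless oriented arcs outside the disk.
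By Section~\ref{sec:saddles}, this is well defined up to $\sim_M$.
The manipulations of torus links below are in the spirit of Baader's scissor equivalence~\cite{Baa12}.

\begin{lemma}\label{lem:cut}
Let $\beta$ be an oriented braid on at most $M$ strands.
\begin{enumerate}
\item If $\beta$ is a product of at most three braids $\beta_i$, each on a set of consecutive strands, then $\widehat\beta\sim_M\bigsqcup_i\widehat{\beta_i}$.
\item Suppose that $\beta$ is a block crossing. Let $p$ and $q$ be the numbers of strands in its two groups, counted with signs according to their orientations. Then $\widehat\beta\sim_MT(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Draw a circle around $\beta_i$.
It meets at most $2M$ strands, half of them entering and half leaving.
As long as it meets the diagram, it meets two adjacent strands of opposite directions, and a saddle removes both intersections.
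In this way we split off a closure of $\beta_i$.
After doing so for each $i$, we are left with $O(M)$ crossingless circles, which we delete.

(2) Cutting a pair of oppositely oriented strands uses only oriented saddles and a death.
We do this until the two groups consist of $|p|$ and $|q|$ coherently oriented strands.
If neither group is empty, rotate the disk so that both point upwards.
We then have a block crossing or its mirror image, according to the sign of $pq$.
Its braid closure is $T(p,q)$, in its standard form as a Lorenz link~\cite{BW83}.
\end{proof}

A block crossing whose first group is divided in two is a product of two block crossings.
Lemma~\ref{lem:cut} therefore gives
\begin{equation}\label{eq:bilinear}
T(p+p',q)\sim_MT(p,q)\sqcup T(p',q)\qquad\text{whenever }|p|,|p'|,|q|=O(M).
\end{equation}
By symmetry, the same holds in the second variable.
Since $T(p,\pm1)$ is the unknot for $p\neq0$, changing either parameter by $O(1)$ also costs $O(M)$.

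For a power of two $M$, put $U_M(w)=T(M,\lfloor w/M\rfloor)$.
If $|w|,|w'|\le M^2$ and $M\ge2$, then
\begin{equation}\label{eq:U}
U_M(w)\sqcup U_M(w')\sim_MU_M(w+w'),\qquad U_{M/2}(w)\sim_MU_M(w).
\end{equation}
The first relation is immediate from~\eqref{eq:bilinear}.
For the second, compare both sides with two copies of $T(M/2,\lfloor w/M\rfloor)$.

\begin{lemma}\label{lem:torus}
If $|p|,|q|\le M$, then $T(p,q)\sim_MU_M(pq)$.
\end{lemma}
\begin{proof}
Let $Q(M)$ be the largest distance between two such links.
For $M\ge2$, write $p=p_1+eM/2$ and $q=q_1+e'M/2$, with $e,e'\in\{0,\pm1\}$ and $|p_1|,|q_1|\le M/2$.
Then $pq-p_1q_1=(eq+e'p_1)M/2$, and~\eqref{eq:bilinear} gives
\[
T(p,q)\sim_MT(p_1,q_1)\sqcup U_{M/2}(pq-p_1q_1).
\]
By~\eqref{eq:U} we obtain $Q(M)\le Q(M/2)+CM$.
Hence $Q(M)=O(M)$.
\end{proof}

\begin{proposition}\label{prop:cobordism}
Let the knot $K$ be the plat closure of a permutation braid on $m$ strands, and let $w$ be the writhe of this diagram.
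Then $K$ is joined to a torus knot by a cobordism of genus $O(m\log^2m)$, and
\[
g_4(K)=\tfrac12|w|+O(m\log^2m).
\]
\end{proposition}
\begin{proof}
Let $P(M)$ be the largest value of $d(\widehat\beta,U_M(w(\beta)))$ over all closures of oriented permutation braids on at most $M$ strands.
Define $R(M)$ in the same way for riffles.
For block crossings this distance is $O(M)$, by Lemmas~\ref{lem:cut}(2) and~\ref{lem:torus}.
The writhe is additive under products.
So Lemma~\ref{lem:merge}, Lemma~\ref{lem:cut}(1) and~\eqref{eq:U} give the recursions~\eqref{eq:recursion}.
Hence $P(M)=O(M\log^2M)$.

Take $m\le M<2m$, and an odd integer $r$ within $1$ of $\lfloor w/M\rfloor$.
Then $T(M,r)$ is a knot, and $d(K,T(M,r))=O(m\log^2m)$.
By the theorem of Kronheimer and Mrowka~\cite{KM93},
\[
g_4(T(M,r))=\tfrac12(M-1)(|r|-1)=\tfrac12|w|+O(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
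Apply Proposition~\ref{prop:cobordism} with $m=2\alpha$.
Torus knots satisfy $g_4=|\tau|$, and a cobordism of genus $g$ changes each of $g_4$ and $\tau$ by at most $g$, see~\cite{OS03}.
\end{proof}

\subsection{The Seifert genus}
We use the following consequence of grid homology, see~\cite[Chapters 4 and 7]{OSS15} and~\cite{OS04}.
A generator of the complex of an $n\times n$ grid diagram is a set of $n$ lattice points.
Up to an additive constant, its Alexander grading is minus the sum of the winding numbers of the diagram around these points.
The homology is non-zero in two Alexander gradings that differ by at least $2g_3$.
Consequently, if all winding numbers have absolute value at most $W$, then $g_3\le nW$.

\begin{proposition}\label{prop:seifert}
We have $\E[g_3(K_n)]\le Cn^{3/2}$.
\end{proposition}
\begin{proof}
The picture in Section~\ref{sec:petal} is an arc presentation with one page for each petal.
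In the corresponding grid diagram, the strand $j$ gives a marking in the column $\lceil j/2\rceil$ and in the row of height $h_j$.
The type of the marking depends on the parity of $j$.
Up to sign, every winding number therefore has the form $\sum_{j\le2k}(-1)^j\one[h_j\le t]$.

For $m\le n$, put $S_m(t)=\sum_{j\le m}(-1)^j(\one[h_j\le t]-t)$.
Since $h_{j+n}=h_j$, we may take $W=2\max_{m\le n}\sup_t|S_m(t)|$.
The sequence $\sup_t|S_m(t)|$ is a submartingale.
Doob's inequality and the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW}, applied to the odd and even indices separately, give
\[
\E[W^2]\le16\,\E\Big[\sup_t|S_n(t)|^2\Big]\le Cn .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The variable $\mathcal S$ has a density, since one of its independent summands does.
By Theorem~\ref{thm:signature}, $\E|\sigma(K_n)|\ge2cn$ for some $c>0$ and all large $n$, and $\Prob[|\sigma(K_n)|\le2\eps_nn]\to0$.
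The lower bounds follow from $|\sigma|\le2g_4^{\mathrm{top}}$.

By Proposition~\ref{prop:cobordism}, $g_4(K_n)\le\frac12|w_n|+Cn\log^2n$.
Since $\E[w_n^2]\le n^2/6$, this gives the upper bound on $g_4$ in expectation and, by Chebyshev's inequality, with probability tending to one.
The bound on $g_3$ is Proposition~\ref{prop:seifert}.
\end{proof}

\subsection{What remains open?}
Theorem~\ref{thm:signature} describes the signature completely at its natural scale, but our results on the genera are not sharp.
We do not know whether a logarithmic factor is needed for either slice genus.
For the expected Seifert genus, we only know that it lies between $cn$ and $Cn^{3/2}$.

It is also natural to ask whether $\tau(K_n)/n$ converges in distribution.
Our argument does not decide this.
It cuts pairs of strands regardless of their orientations, and this relies on Murasugi's theorem.

\end{document}
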